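\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\G{\Gamma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{excess}
\DeclareMathOperator{\tang}{Tan}

\title{A short construction of H\"older arcs with exotic tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 26A16, 28A75, 30L05}
\keywords{H\"older curves, tangents, snowflake metrics}

\begin{document}

\begin{abstract}
Shaw and Vellis proved that, for every $s>1$, some $(1/s)$-H\"older curve of positive $\mathcal{H}^s$-measure has infinitely many topological types of tangents almost everywhere. We give a short proof of a stronger statement: the curve can be an arc with uncountably many types of tangents at every point other than its endpoints. The arc is obtained by applying Assouad's embedding theorem to a metric on the line given by a single formula. We also show that these tangents are not bi-Lipschitz equivalent to any tangent of a self-similar set.
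\end{abstract}

\maketitle

\section{Introduction}

Under magnification at a typical point, a curve of finite length becomes a straight line. This geometric form of Rademacher's theorem is proved in \cite[Theorem 1.1]{SV}, and was extended to higher-dimensional Lipschitz and Sobolev images in \cite{BKV}. Magnification is understood in the sense of Badger and Lewis \cite{BL}: the \emph{tangents} of a closed set $X\subset\R^N$ at $x\in X$ are the limits of the sets $r^{-1}(X-x)$ along sequences of scales $r\to0$; see \textsection\ref{sec:deftan}.

Shaw and Vellis \cite[Theorem 1.2]{SV} discovered that nothing of the sort holds for H\"older curves, that is, for H\"older images of $[0,1]$. For each $s>1$ they found a $(1/s)$-H\"older curve of positive $\mathcal{H}^s$-measure, in a Euclidean space, which has infinitely many pairwise non-homeomorphic tangents at $\mathcal{H}^s$-almost every point. The purpose of this paper is to give a short proof of their theorem, in the following stronger form.

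\begin{theorem}\label{thm:main}
Let $s>1$. There are $N\in\N$ and an injective $(1/s)$-H\"older map $f:[0,1]\to\R^N$ whose image $\G_s$ satisfies $\mathcal{H}^s(\G_s)>0$ and has uncountably many pairwise non-homeomorphic tangents at each of its points other than $f(0)$ and $f(1)$.
\end{theorem}

\subsection{Comparison with self-similar sets}
The second result of Shaw and Vellis \cite[Theorem 1.3]{SV} says that, almost everywhere, their curves have a tangent which does not occur at typical points of any self-similar set of dimension $s$, even up to bi-Lipschitz equivalence. The arcs $\G_s$ share this property, with no exceptional set of points in the self-similar set and no open set condition.

\begin{theorem}\label{thm:ss}
The tangents in Theorem \ref{thm:main} can be chosen so that none of them is bi-Lipschitz equivalent to a tangent, at any point, of the attractor of finitely many contracting similarities of a Euclidean space.
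\end{theorem}

\subsection{Outline of the proofs}
The construction in \cite{SV} starts from a set, namely a planar carpet in which two patterns are mixed at random. One then has to build a H\"older parameterization of the carpet, find the desired arrangements of patterns near almost every point, and count the local cut-points of the limiting carpets. This gives planar examples for a sequence of exponents tending to $1$, and Assouad's embedding theorem gives the other exponents.

We start instead from the parameter line and prescribe its geometry separately at each scale. In Section \ref{sec:models} we describe a family of planar Lipschitz curves, each the union of a line and a graph. In Section \ref{sec:arc} we assign a rescaled curve $\phi_r$ to each scale $r$ and, for a suitable $\beta\in(0,1)$, set
\begin{equation}\label{eq:d}
d(t,u):=\sup_{r>0}\ r^{\beta-1}\min\{r,\|\phi_r(t)-\phi_r(u)\|\},\qquad t,u\in\R.
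\end{equation}
The bound $d(t,u)\le|t-u|^\beta$ is automatic, and the measure of a $d$-ball is controlled by a single term of the supremum. Thus the curves used at different scales need not be compatible in any way. Assouad's theorem turns $([0,1],d)$ into the arc $\G_s$. In Section \ref{sec:tangents} we show that if $\phi_r$ is kept fixed over a long range of scales, then in the middle of that range $\G_s$ looks everywhere like a snowflaked copy of that curve. Theorems \ref{thm:main} and \ref{thm:ss} are deduced in Sections \ref{sec:proof} and \ref{sec:ss}. Since we use Assouad's theorem for every $s$, we do not recover the planarity of the special examples in \cite{SV}.

Several ideas come from earlier work. Shaw and Vellis already use Assouad's theorem, pass bi-H\"older bounds to tangents by compactness, and tell tangents apart by (local) cut-points. Ahlfors regular metrics lying below a snowflake metric were constructed, by adding shortcuts, by Le Donne, Li and Rajala \cite{LLR}; see also \cite{JR}. Placing a dense sequence of models at widely separated scales is the device of O'Neil \cite{ON} for measures and of Chen and Rossi \cite{CR} for compact sets. Finally, splitting a snowflake metric into truncated metrics, one for each scale, is the idea behind Assouad's own proof \cite{As}.

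\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm on $\R^2$, and $\mathcal{L}$ for Lebesgue measure on $\R$. Balls $B(x,r)$ are open and balls $\overline{B}(x,r)$ are closed. A point $p$ of a connected space $X$ is a \emph{cut-point} if $X\setminus\{p\}$ is disconnected.

\subsection{Tangents}\label{sec:deftan}
For nonempty $A,B\subset\R^N$ put $\exc(A,B):=\sup_{a\in A}\dist(a,B)$. Let $X_j$ and $T$ be closed subsets of $\R^N$ containing the origin ${\bf 0}$. Then $X_j\to T$ in the \emph{Attouch--Wets topology} if, for all $R>0$,
\[
\exc(X_j\cap\overline{B}({\bf 0},R),T)\to0\quad\text{and}\quad\exc(T\cap\overline{B}({\bf 0},R),X_j)\to0.
\]
For $X$ closed and $x\in X$, we write $T\in\tang(X,x)$ if $r_j^{-1}(X-x)\to T$ for some positive numbers $r_j\to0$.

\subsection{Snowflakes}
For $\beta\in(0,1)$ and $a\ge0$ we have
\begin{equation}\label{eq:power}
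\sup_{r>0}\ r^{\beta-1}\min\{r,a\}=a^\beta,
\end{equation}
since for $a>0$ the expression increases up to $r=a$ and decreases afterwards.

A metric space is \emph{doubling} if every ball can be covered by a uniformly bounded number of balls of half the radius. We use the following classical result.

\begin{theorem}[Assouad {\cite{As}; see also \cite[Chapter 12]{He}}]\label{thm:assouad}
If $(X,d)$ is a doubling metric space and $\beta\in(0,1)$, then there are $N\in\N$, $L\ge1$ and $f:X\to\R^N$ such that
\begin{equation}\label{eq:assouad}
L^{-1}d(t,u)^\beta\le|f(t)-f(u)|\le L\,d(t,u)^\beta\qquad\text{for all }t,u\in X.
\end{equation}
\end{theorem}

\section{A family of model curves}\label{sec:models}

Let $\mathcal{K}$ be the set of $1$-Lipschitz, $1$-periodic functions $h:\R\to\R$ that vanish on $\Z$. It is compact in the uniform metric. For $h\in\mathcal{K}$ define
\[
Y_h:=(\R\times\{0\})\cup\{(a,h(a)):a\in\R\}.
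\]
This is a closed connected subset of the plane.

\begin{lemma}\label{lem:cut}
The set of cut-points of $Y_h$ is $h^{-1}(0)\times\{0\}$.
\end{lemma}

\begin{proof}
Let $p\in Y_h$ have first coordinate $a$. If $h(a)=0$, then the vertical line through $p$ meets $Y_h$ only at $p$, so $p$ is a cut-point. Otherwise $p$ lies on just one of the two topological lines that make up $Y_h$. Removing $p$ splits that line into two rays, and both rays meet the other line at points of $\Z\times\{0\}$. Hence $Y_h\setminus\{p\}$ is connected.
\end{proof}

We parameterize $Y_h$ by crossing each interval $[m,m+1]$ three times: forward along the axis, backward along the graph, and forward along the axis again. That is, for $m\in\Z$ and $v\in[0,1]$ we set
\[
\psi_h(3m+v)=\psi_h(3m+2+v):=(m+v,0),\qquad \psi_h(3m+2-v):=(m+v,h(v)).
\]
These formulas agree at the integers, so they define a surjection $\psi_h:\R\to Y_h$. If $h_k\to h$ uniformly, then $\psi_{h_k}\to\psi_h$ uniformly.

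\begin{lemma}\label{lem:psi}
For all $h\in\mathcal{K}$, $t,u\in\R$ and $r>0$,
\begin{enumerate}
\item[(P1)] $\frac13|t-u|-2\le\|\psi_h(t)-\psi_h(u)\|\le|t-u|$,
\item[(P2)] $\mathcal{L}(\{v\in\R:\|\psi_h(t)-\psi_h(v)\|<r\})\le6r$,
\item[(P3)] $\psi_h(t+3)=\psi_h(t)+(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\psi_h$ is $1$-Lipschitz between consecutive integers, hence on $\R$. Its first coordinate $\xi$ maps each third of $[3m,3m+3]$ isometrically onto $[m,m+1]$. Therefore $|\xi(t)-t/3|\le1$, which completes (P1), and $\mathcal{L}(\xi^{-1}(J))=3\mathcal{L}(J)$ for every interval $J$, which gives (P2). Property (P3) holds by definition.
\end{proof}

In the language of David and Semmes \cite{DS}, the $\psi_h$ are regular mappings with uniform constants.

\section{The arc $\G_s$ and its measure}\label{sec:arc}

From now on fix $s>1$ and let $\beta:=1/\sqrt{s}$, so that $\beta\in(0,1)$ and $\beta^2=1/s$. Choose a sequence $(h_k)_{k\ge1}$ that runs through a countable dense subset of $\mathcal{K}$, taking each value infinitely often. Let $\ell_k:=1/(2k)!$. The intervals
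\[
W_k:=\Big(\frac1{(2k+1)!},\frac1{(2k-1)!}\Big],\qquad k\ge1,
\]
partition $(0,1]$, and $W_k\supset[\ell_k/k,k\ell_k]$. Define $\phi_r:\R\to\R^2$ by
\[
\phi_r(t):=\ell_k\,\psi_{h_k}(t/\ell_k)\quad\text{if }r\in W_k,\qquad\qquad\phi_r(t):=(t,0)\quad\text{if }r>1,
\]
and define $d$ by \eqref{eq:d}. By scaling, every $\phi_r$ is $1$-Lipschitz and satisfies (P2).

\begin{lemma}\label{lem:metric}
The function $d$ is a doubling metric on $\R$, and for all $t,u\in\R$ and $r>0$,
\begin{equation}\label{eq:reg}
d(t,u)\le|t-u|^\beta\qquad\text{and}\qquad 2r\le\mathcal{L}(B_d(t,r^\beta))\le6r.
\end{equation}
\end{lemma}

\begin{proof}
Since each $\phi_r$ is $1$-Lipschitz, \eqref{eq:power} gives $d(t,u)\le|t-u|^\beta$, and with it the lower bound on the measure. Each term in \eqref{eq:d} is a pseudometric, and those with $r>1$ are metrics, so $d$ is a metric. If $d(t,u)<r^\beta$, then the term of \eqref{eq:d} with index $r$ shows that $\|\phi_r(t)-\phi_r(u)\|<r$. The upper bound on the measure now follows from (P2).

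Suppose that $n$ points of $B_d(t,R)$ have mutual distances at least $R/2$. The balls of radius $R/4$ around them are disjoint and lie in $B_d(t,2R)$, so $n\le3\cdot8^{1/\beta}$ by \eqref{eq:reg}. For a maximal such family, the balls of radius $R/2$ cover $B_d(t,R)$. Thus $d$ is doubling.
\end{proof}

Let $f:\R\to\R^N$ and $L$ be given by Theorem \ref{thm:assouad} for $(\R,d)$ and $\beta$, and set $\G_s:=f([0,1])$.

\begin{proposition}\label{prop:arc}
The map $f$ is injective and $(1/s)$-H\"older with constant $L$, and $\mathcal{H}^s(\G_s)>0$.
\end{proposition}

\begin{proof}
The claims about $f$ are immediate from \eqref{eq:assouad} and \eqref{eq:reg}. The same inequalities give
\[
\mathcal{L}\big(f^{-1}(B(f(t),\rho))\big)\le\mathcal{L}\big(B_d(t,(L\rho)^{1/\beta})\big)\le6L^s\rho^s\qquad\text{for }t\in\R,\ \rho>0.
\]
So the preimage of any set $U$ has outer measure at most $6L^s(\diam U)^s$. If the sets $U_i$ cover $\G_s$, then their preimages cover $[0,1]$, and hence $\sum_i(\diam U_i)^s\ge(6L^s)^{-1}$.
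\end{proof}

\section{Tangents of the arc $\G_s$}\label{sec:tangents}

In this section we show that every model curve appears at every interior point of $\G_s$.

\begin{proposition}\label{prop:tan}
For each $x\in f((0,1))$ and each $h\in\mathcal{K}$, some $T\in\tang(\G_s,x)$ is bi-Lipschitz equivalent to $(Y_h,\|\cdot\|^{1/s})$.
\end{proposition}

The reason is that, at scale $\ell_k$, the terms of \eqref{eq:d} with $r\notin W_k$ are negligible.

\begin{lemma}\label{lem:window}
Let $k\ge1$ and $t,u\in\R$, and put $a:=\|\psi_{h_k}(t)-\psi_{h_k}(u)\|$. Then
\[
\min\{a,k\}^\beta-k^{-\beta}\ \le\ \ell_k^{-\beta}d(\ell_kt,\ell_ku)\ \le\ a^\beta+k^{-\beta}+k^{\beta-1}|t-u|.
\]
\end{lemma}

\begin{proof}
Substituting $r=\ell_k\rho$ in \eqref{eq:d}, we see that the middle quantity is $\sup_{\rho>0}q(\rho)$, where
\[
q(\rho):=\rho^{\beta-1}\min\{\rho,\ \ell_k^{-1}\|\phi_{\ell_k\rho}(\ell_kt)-\phi_{\ell_k\rho}(\ell_ku)\|\}.
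\]
If $\rho<1/k$, then $q(\rho)\le k^{-\beta}$. If $\rho>k$, then $q(\rho)\le k^{\beta-1}|t-u|$. If $1/k\le\rho\le k$, then $\ell_k\rho\in W_k$, so $q(\rho)=\rho^{\beta-1}\min\{\rho,a\}\le a^\beta$. This proves the upper bound. The lower bound is trivial if $a<1/k$, and otherwise it follows by taking $\rho=\min\{a,k\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tan}]
Let $x=f(t_0)$ with $t_0\in(0,1)$, and write $t_0=\ell_k(3m_k+\tau_k)$ with $m_k\in\Z$ and $\tau_k\in[0,3)$. Define
\[
A_k(t):=\ell_k(3m_k+t),\qquad F_k(t):=\ell_k^{-1/s}\big(f(A_k(t))-x\big),\qquad d_k(t,u):=\ell_k^{-\beta}d(A_k(t),A_k(u)).
\]
By (P3), both bounds of Lemma \ref{lem:window} hold for $d_k(t,u)$. By \eqref{eq:assouad},
\begin{equation}\label{eq:Fk}
L^{-1}d_k(t,u)^\beta\le|F_k(t)-F_k(u)|\le L\,d_k(t,u)^\beta.
\end{equation}

Pass to a subsequence of indices $k$ along which $h_k\to h$. The maps $F_k$ are $(1/s)$-H\"older with constant $L$, and $F_k(\tau_k)={\bf 0}$. By the Arzel\`a--Ascoli theorem, along a further subsequence $\tau_k$ converges and $F_k$ converges locally uniformly to a map $F:\R\to\R^N$. The set $T:=F(\R)$ then contains ${\bf 0}$. Lemma \ref{lem:window} gives $d_k(t,u)\to\|\psi_h(t)-\psi_h(u)\|^\beta$ for all $t,u$, so \eqref{eq:Fk} yields
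\[
L^{-1}\|\psi_h(t)-\psi_h(u)\|^{1/s}\le|F(t)-F(u)|\le L\|\psi_h(t)-\psi_h(u)\|^{1/s}.
\]
Hence $\psi_h(t)\mapsto F(t)$ is a well-defined bi-Lipschitz map of $(Y_h,\|\cdot\|^{1/s})$ onto $T$. In particular $T$ is complete, and therefore closed.

It remains to check that the blow-ups
\[
X_k:=\ell_k^{-1/s}(\G_s-x)=F_k(I_k),\qquad\text{where } I_k:=\Big[\tau_k-\frac{t_0}{\ell_k},\ \tau_k+\frac{1-t_0}{\ell_k}\Big],
\]
converge to $T$. Fix $R>0$. If $M\ge9$, $|t|>M$ and $k\ge M$, then (P1) and the lower bound in Lemma \ref{lem:window} give $d_k(t,\tau_k)\ge(M/3-3)^\beta-1$. By \eqref{eq:Fk} we can therefore fix $M$ so that $|F_k(t)|\ge R+1$ whenever $|t|>M$ and $k\ge M$. In the limit, $|F(t)|\ge R+1$ for $|t|>M$. So only parameters in $[-M,M]$ are sent into $\overline{B}({\bf 0},R)$ by these maps. Since $[-M,M]\subset I_k$ for large $k$, both $\exc(X_k\cap\overline{B}({\bf 0},R),T)$ and $\exc(T\cap\overline{B}({\bf 0},R),X_k)$ are eventually at most $\max_{[-M,M]}|F_k-F|$, which tends to $0$.
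\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A homeomorphism maps the set of cut-points onto the set of cut-points. So by Propositions \ref{prop:arc} and \ref{prop:tan} and Lemma \ref{lem:cut}, it suffices to find uncountably many $h\in\mathcal{K}$ whose zero sets are pairwise non-homeomorphic.

For each countable ordinal $\gamma\ge1$, take a compact set $E_\gamma\subset[0,\frac12]$ that contains $0$ and whose $\gamma$-th Cantor--Bendixson derived set is a single point. The standard example is the ordinal interval $[0,\omega^\gamma]$, embedded by $\alpha\mapsto\sum_{\delta<\alpha}w_\delta$, where $(w_\delta)_{\delta<\omega^\gamma}$ are positive numbers with sum $\frac12$. The function $\dist(\cdot,E_\gamma+\Z)$ belongs to $\mathcal{K}$ and has zero set $E_\gamma+\Z$. The last nonempty derived set of $E_\gamma+\Z$ is the $\gamma$-th one, so different ordinals give non-homeomorphic zero sets.
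\end{proof}

For the original statement of Shaw and Vellis, the values $\gamma=1,2,3,\dots$ are enough.

\section{Tangents of self-similar sets}\label{sec:ss}

None of the functions used in Section \ref{sec:proof} vanishes identically, so Theorem \ref{thm:ss} follows from the next proposition. Its first step, finding a similar copy of the attractor inside a tangent, is a simple form of the argument for \cite[Proposition 10.1]{SV}.

\begin{proposition}
Let $Q\subset\R^n$ be the attractor of finitely many contracting similarities, let $z\in Q$, and let $h\in\mathcal{K}$ be nonzero. Then no $S\in\tang(Q,z)$ is bi-Lipschitz equivalent to $(Y_h,\|\cdot\|^{1/s})$.
\end{proposition}

\begin{proof}
Suppose that $S$ is such a tangent, say $Q_j:=r_j^{-1}(Q-z)\to S$. Then $\diam Q>0$. Write $\Lambda:=(\R,|\cdot|^{1/s})$. If $h(a)\ne0$, then $(a,0)$ lies on a simple closed curve in $Y_h$ and has a neighborhood in $Y_h$ which is a straight segment. Hence $S$ contains a simple closed curve, and for some $y\in S$ and $\rho>0$ the set $S\cap\overline{B}(y,\rho)$ has a bi-Lipschitz embedding into $\Lambda$.

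Choose $y_j\in Q_j$ with $y_j\to y$, and let $c$ be the least contraction ratio of the given similarities. For large $j$ we have $\diam Q_j>\rho$. Descend through nested self-similar pieces of $Q_j$ containing $y_j$, and stop at the first one of diameter at most $\rho$. This gives a similarity $g_j$ with
\[
y_j\in g_j(Q)\subset Q_j\qquad\text{and}\qquad c\rho\le\diam g_j(Q)\le\rho.
\]
A subsequence of $(g_j)$ converges to a similarity $g$ with $g(Q)\subset S\cap\overline{B}(y,\rho)$. Therefore there is a bi-Lipschitz embedding $e:Q\to\Lambda$, and we may assume that $e(z)=0$.

The maps $e_j(p):=r_j^{-s}e(z+r_jp)$ embed $Q_j$ into $\Lambda$ with the same bi-Lipschitz constant, and $e_j({\bf 0})=0$. For each $p$ in a countable dense subset of $S$, choose $p_j\in Q_j$ with $p_j\to p$. Each sequence $(e_j(p_j))_j$ is bounded, so along a diagonal subsequence they all converge. The limits define a bi-Lipschitz embedding of the dense subset into $\Lambda$, which extends to $S$ because $\Lambda$ is complete. This is a contradiction, since a simple closed curve does not embed in the line.
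\end{proof}

\begin{thebibliography}{BKV}

\bibitem[As]{As} P.~Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem[BKV]{BKV} M.~Badger, J.~Krandel, and V.~Vellis, \emph{Tangents to Lipschitz and Sobolev images}, arXiv:2601.22473 (2026).

\bibitem[BL]{BL} M.~Badger and S.~Lewis, \emph{Local set approximation: Mattila--Vuorinen type sets, Reifenberg type sets, and tangent sets}, Forum Math. Sigma \textbf{3} (2015), e24.

\bibitem[CR]{CR} C.~Chen and E.~Rossi, \emph{Locally rich compact sets}, arXiv:1406.7643 (2014).

\bibitem[DS]{DS} G.~David and S.~Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem[He]{He} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext, Springer, 2001.

\bibitem[JR]{JR} M.~Joseph and T.~Rajala, \emph{Products of snowflaked Euclidean lines are not minimal for looking down}, arXiv:1708.02839 (2017).

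\bibitem[LLR]{LLR} E.~Le Donne, S.~Li, and T.~Rajala, \emph{Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces}, arXiv:1508.06062 (2015).

\bibitem[ON]{ON} T.~O'Neil, \emph{A measure with a large set of tangent measures}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2217--2220.

\bibitem[SV]{SV} E.~Shaw and V.~Vellis, \emph{H\"older curves with exotic tangent spaces}, arXiv:2409.13662 (2024).

\end{thebibliography}

\end{document}
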